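\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ul}{\underline}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

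\begin{document}

\title{Extremal divisors on Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective divisor classes on the Bott-Samelson variety of any word, for any Kac-Moody group and in any characteristic. Up to adding standard divisors, they are the values of an explicit piecewise linear map. This corrects a theorem of Anderson, according to which the effective cone in dimension $d$ has at most $2d-1$ extremal rays. We show that Anderson's generators suffice for all words exactly when the Weyl group is right-angled. For simple groups of rank two we list the extremal rays, and their maximal number is quadratic in $d$. For every simple group of higher rank we prove exponential lower and upper bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

If a connected solvable group acts on a smooth projective variety with a dense orbit, the effective cone is spanned by the divisors outside that orbit. This covers the Bott-Samelson varieties of reduced words, whose effective cones were found by Lauritzen and Thomsen \cite{lt}. For a non-reduced word there is usually no dense orbit. The variety is still log Fano \cite{anderson}, so in characteristic zero its effective cone is polyhedral \cite{bchm}, but this does not identify the rays. The main theorem of \cite{anderson} gives a list of at most $2d-1$ generators in dimension $d$. In this article we show that the list is incomplete, compute the cone for every word, and determine how fast the number of rays can grow.

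Let $G$ be a reductive or Kac-Moody group, let $\ul\alpha=(\alpha_1,\ldots,\alpha_d)$ be a word in the simple roots, and let $X=X(\ul\alpha)$ be its Bott-Samelson variety. A point of $X$ is a sequence $x_0=eB,x_1,\ldots,x_d$ in $G/B$ such that $x_{k-1}$ and $x_k$ have the same image in $G/P_{\alpha_k}$. The \emph{standard divisor} $X_k$ is the locus $x_k=x_{k-1}$. Let $H_k$ be the pullback, by the map $\phi_k\colon x\mapsto x_k$, of the nef class on $G/B$ attached to the fundamental weight $\varpi_{\alpha_k}$. Both the $X_k$ and the $H_k$ are bases of $\Pic X$.

A \emph{row} of the word is the set of all positions carrying one simple root. Write $k^-$ and $k^+$ for the positions preceding and following $k$ in its row. If they do not exist we put $k^-=0$ and $k^+=\infty$, and in the latter case we call $k$ \emph{last}. With $H_0=0$ and $c_{jk}=-\langle\alpha_k,\alpha_j^\vee\rangle$, Demazure's formula \cite[\S4.2]{demazure} takes the form
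\begin{equation}\label{e.X}
 X_k=H_{k^-}+H_k-\sum_{j<k<j^+}c_{jk}H_j .
\end{equation}

Let $w_k$ be the Demazure product of the first $k$ reflections. When $w_k=w_{k-1}$, the preimage under $\phi_k$ of the Schubert variety $X(w_ks_{\alpha_k})$ has one component $\Sigma_k$ dominating $X(\alpha_1,\ldots,\alpha_{k-1})$. According to \cite[Theorem~1.1]{anderson}, the $X_k$ and $\Sigma_k$ generate $\Eff(X)$. This fails already for $SL_3$.

\begin{example}\label{ex.counter}
Let $G=SL_3$ and $\ul\alpha=(\alpha,\beta,\alpha,\beta,\beta)$. Fix a flag $p_0\in\ell_0$ in $\PP^2$. Then $X$ parametrizes a point $p_1\in\ell_0$, a line $\ell_1\ni p_1$, a point $p_2\in\ell_1$, and two lines $\ell_2,\ell_3\ni p_2$. We have
\begin{gather*}
 X_1=H_1,\qquad X_2=H_2-H_1,\qquad X_3=H_1+H_3-H_2,\\
 X_4=H_2+H_4-H_3,\qquad X_5=H_4+H_5-H_3 .
\end{gather*}
The divisors $p_0\in\ell_2$ and $p_0\in\ell_3$ are irreducible, since the locus $p_2=p_0$ has codimension two. So they are $\Sigma_4$ and $\Sigma_5$, and their classes are $H_4$ and $H_5$. Exchanging $\ell_2$ and $\ell_3$ carries $X_4$ to the divisor $D=\{\ell_3=\ell_1\}$, of class $H_2+H_5-H_3$. The linear form with values $0,0,1,1,0$ on $H_1,\ldots,H_5$ is nonnegative on all $X_k$ and $\Sigma_k$, but it is $-1$ on $D$. (Remark~\ref{r.gap} locates the gap in \cite{anderson}.)
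\end{example}

The correct description uses piecewise linear maps $F_1,\ldots,F_d$ of $(\Pic X)_\R$ to itself. Let $j=k_1<k_2<\cdots<k_n$ be the positions in the row of $j$, from $j$ onward. For $L=\sum\mu_kH_k$, define $b_1,\ldots,b_n$ successively by
\begin{equation}\label{e.b}
 b_r=\max\{0,\;-(\mu_{k_1}+\cdots+\mu_{k_r})-(b_1+\cdots+b_{r-1})\},
\end{equation}
and set
\[
 F_j(L)=L+\sum_{r=1}^n b_rE_{k_r},\qquad\text{where}\quad
 E_k=\begin{cases}X_{k^+}&\text{if $k$ is not last,}\\ H_k&\text{if $k$ is last.}\end{cases}
\]
Let $\Theta=F_d\circ\cdots\circ F_1$. In Example~\ref{ex.counter}, the missing class is $D=\Theta(H_2-H_4)$. Sorting the classes $L$ by the signs of the $\mu_k$, and by the outcomes of the comparisons made in evaluating $\Theta$, gives a complete rational fan $\mathcal F$ on whose cones $\Theta$ is linear (Lemma~\ref{l.fan}).

\begin{theorem}\label{t.main}
For every word, the effective classes in $\Pic X$ are exactly
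\[
 \Theta(L)+n_1X_1+\cdots+n_dX_d,\qquad L\in\Pic X,\quad n_k\in\Z_{\geq0}.
\]
In particular, $\Eff(X)$ is generated by $X_1,\ldots,X_d$ and the images under $\Theta$ of the rays of $\mathcal F$.
\end{theorem}

The theorem holds in every characteristic, and the Cartan matrix need not be symmetrizable. It lets us replace the bound $2d-1$ by the true order of growth. Let $N_G(d)$ be the largest number of extremal rays of $\Eff(X(\ul\alpha))$ among words of length $d\geq1$.

\begin{theorem}\label{t.growth}
Let $G$ be a finite-dimensional simple group.
\begin{enumerate}
\item If $G$ has rank one, then $N_G(d)=d$.
\item If $G$ has rank two and Coxeter number $h\in\{3,4,6\}$, then
\[
 N_G(d)=d+\binom{d-\lfloor h/2\rfloor-1}{2}\qquad\text{for }d>h/2 .
\]
\item If $G$ has rank at least three, there is a constant $C_G$ such that
\[
 2^{\lfloor (d-10)/9\rfloor}\leq N_G(d)\leq C_G^{\,d}.
\]
\end{enumerate}
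\end{theorem}

In rank two we list the extremal rays for every word (Theorem~\ref{t.rank2}). We also find all the groups for which the original statement is correct. Call the Weyl group \emph{right-angled} if the product of any two distinct simple reflections has order $2$ or $\infty$.

\begin{theorem}\label{t.right}
The divisors $X_k$ and $\Sigma_k$ generate $\Eff(X(\ul\alpha))$ for all words $\ul\alpha$ if and only if the Weyl group is right-angled. In that case all these cones are simplicial.
\end{theorem}

The formula $\Eff_{d-2}(X)=\sum_k\Eff(X_k)$ for reduced words \cite[Theorem~1.2]{anderson} remains valid, with its summands now computed by Theorem~\ref{t.main}. Our generators are redundant in general, and we do not give a closed list of the extremal ones in higher rank. Such a list would produce all extremal rays of Horn's cone (Remark~\ref{r.horn}).

Sections of nef line bundles on $X$ are described in \cite{llm,fujita}, and the Mori chambers for reduced words in \cite{mss}. Several of our ingredients come from elsewhere. The rule \eqref{e.b} is the bracketing rule for crystals, in its monomial form \cite{kashiwara}, or equivalently a Pitman transform \cite{bbo}. The functions $Y_k$ below are cluster variables on a double Bott-Samelson cell, and deleting the first letter of the word is the basic step in the mutation sequences of Shen and Weng \cite{sw}; see also \cite{qin}. The idea of using one basis for all boundary divisors comes from \cite{ghkk}. Lemma~\ref{l.minimal} is a form of the valuative independence proved in characteristic zero in \cite{cmmm,bl}. We deduce it from the Frobenius splitting of \cite{mr}, in the toric form used for cluster algebras in \cite{bmrs}. The passage to the Langlands dual group in \S\ref{s.count} follows \cite{bz2}. No results on crystals or cluster algebras are needed in the proofs.

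Theorem~\ref{t.main} is proved in \S\ref{s.cone} by induction on the word, using a comparison of two term orders made in \S\ref{s.leading}. Rank two and right-angled groups are treated in \S\ref{s.rank2}, and the exponential bounds in \S\ref{s.count}.

\section{Preliminaries and notation}\label{s.prelim}

The ground field $\Bbbk$ is algebraically closed. Our references for Kac-Moody groups are \cite{kumar,mathieu}. We may assume that $G$ is simply connected, and we write $B=TU$. We use the presentation $X=P_{\alpha_1}\times^B\cdots\times^BP_{\alpha_d}/B$, with $\phi_k[p_1,\ldots,p_d]=p_1\cdots p_kB$. The variety depends only on the Cartan matrix of the roots occurring in the word.

\subsection{Coordinates}
Let $g_k$ and $y_k$ be the images of
\[
 \begin{pmatrix}u_k&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\z_k&1\end{pmatrix}
\]
under the homomorphism $SL_2\to G$ for $\alpha_k$. The map $u\mapsto[g_1,\ldots,g_d]$ identifies $\A^d$ with $X\setminus\bigcup X_k$. The map $z\mapsto[y_1,\ldots,y_d]$ is another open embedding of $\A^d$, in which $X_k$ has equation $z_k=0$. Hence
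\[
 A:=\Bbbk[u_1,\ldots,u_d]\ \subseteq\ \Lambda:=\Bbbk[z_1^{\pm1},\ldots,z_d^{\pm1}].
\]

Let $v$ be a highest weight vector in the integrable module of highest weight $\varpi_{\alpha_k}$, and let $v'$ be the vector of weight $\varpi_{\alpha_k}-\alpha_k$ with $y_kv=v+z_kv'$. Define $Y_k,Y_k'\in A$ to be the coefficients of $v$ and $v'$ in $g_1\cdots g_kv$. Put $Y_0=1$, $Y_0'=0$, and
\[
 \sigma_k=\sum_{j\leq k,\ \alpha_j=\alpha_k}z_j,\qquad M_k=\prod_{j<k<j^+}Y_j^{c_{jk}} .
\]
A hat marks objects attached to the word $(\alpha_2,\ldots,\alpha_d)$, whose positions keep their numbers. Thus $X\setminus X_1\cong\A^1\times\hat X$ and $A=\hat A[u_1]$.

\begin{lemma}\label{l.coord}
The following hold.
\begin{enumerate}
\item $Y_k'=\sigma_kY_k$, and $Y_k-Y_{k^-}u_k$ and $Y_k'-Y_{k^-}'u_k$ lie in $\Bbbk[u_1,\ldots,u_{k-1}]$.
\item $z_k=M_k/(Y_{k^-}Y_k)$. Equivalently, $Y_{k^-}Y_k'-Y_{k^-}'Y_k=M_k$.
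\item $u_1=Y_1$. For $k\geq2$ we have $\hat Y_k=\sigma_kY_k$ if $\alpha_k=\alpha_1$, and $\hat Y_k=Y_k$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio of the coefficients of $v'$ and $v$ in $p_1\cdots p_kv$ is a rational function on $X$, and in the $z$-chart it is $\sigma_k$. The rest of (1) follows from $g_kv=u_kv+v'$ and from $g_jv=v$ for $\alpha_j\neq\alpha_k$.

At a general point write $g_1\cdots g_k\in y_1\cdots y_k\,t_kU$ with $t_k\in T$, so that $Y_k=\varpi_{\alpha_k}(t_k)$. Gaussian elimination in the Levi quotient of $P_{\alpha_k}$ gives $t_k=t_{k-1}\alpha_k^\vee(\xi)$ and $z_k=\alpha_k(t_{k-1})^{-1}\xi^{-1}$ for some $\xi$. Therefore $\xi=Y_k/Y_{k^-}$ and $t_{k-1}=\prod_{j<k}\alpha_j^\vee(Y_j/Y_{j^-})$. So $\alpha_k(t_{k-1})=Y_{k^-}^2/M_k$, proving (2).

For (3), the element $g_1$ preserves the sum of the weight spaces in each coset of $\Z\alpha_1$. For the coset of $\varpi_{\alpha_k}$ this sum is $\langle v,v'\rangle$ if $\alpha_k=\alpha_1$, and there $g_1$ acts by its defining matrix, giving $Y_k'=\hat Y_k$. Otherwise the sum is $\langle v\rangle$, with trivial action.
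\end{proof}

For $L=\sum\mu_kH_k\in\Pic X$ write $Y^L=\prod Y_k^{\mu_k}$. By \eqref{e.X} and the lemma, $z_k=Y^{-X_k}$. Thus $\Lambda$ is the group algebra of $\Pic X$, and we regard the exponents of a Laurent polynomial $f$ as divisor classes. Their convex hull is the Newton polytope $\Newt(f)$. If $k$ is not last, the exponent of $Y_k$ in $z^a$ is
\begin{equation}\label{e.mu}
 \mu_k=-a_k-a_{k^+}+\sum_{k<j<k^+}c_{kj}a_j .
\end{equation}

For $f\neq0$, let $\delta(f)$ be the coordinatewise maximum of its exponents in the basis $X_1,\ldots,X_d$. Its coefficients are the pole orders of $f$ along the $X_k$, which may be negative. Therefore
\begin{equation}\label{e.eff}
 \{\text{effective classes}\}=\{\delta(f):0\neq f\in A\}+\textstyle\sum_k\Z_{\geq0}X_k .
\end{equation}

\subsection{Signs}
Let $L\in\Pic X$, and let $j=k_1<\cdots<k_n$ be as in \eqref{e.b}. For $r=1,\ldots,n$ in turn, write down $|\mu_{k_r}|$ copies of the sign of $\mu_{k_r}$; we say these signs are \emph{at} $k_r$. Match the signs like parentheses, with $+$ opening and $-$ closing. Then $b_r$ is the number of unmatched minuses at $k_r$. Every unmatched minus precedes every unmatched plus.

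\begin{lemma}\label{l.signs}
The string of $F_j(L)$ is obtained from that of $L$ by changing each unmatched minus at $k_r$, for $r<n$, into a plus at $k_{r+1}$, and erasing the unmatched minuses at $k_n$. The matched pairs are unchanged, and the new pluses are unmatched.
\end{lemma}

\begin{proof}
On this row, $E_{k_r}$ is $H_{k_r}+H_{k_{r+1}}$ for $r<n$. The unmatched minuses at $k_r$ are the final signs there. If there is one, then every minus at $k_{r+1}$ is unmatched too. So the order of the signs is kept, and no new plus cancels a surviving minus. Changing all unmatched minuses into pluses does not affect the matching.
\end{proof}

\section{Leading terms}\label{s.leading}

Order $(\Pic X)_\R$ lexicographically in two ways. The order $\leq_1$ compares the coefficients of $X_1,X_2,\ldots,X_d$ in turn, and $\leq_2$ compares those of $X_2,\ldots,X_d,X_1$. Let $\nu_i(f)$ be the largest exponent of $f$ for $\leq_i$. Each $\nu_i$ is additive on products and extends to the fraction field of $\Lambda$. On a sum of elements with distinct values, it takes the largest of those values.

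We will compare $\nu_1$ and $\nu_2$ on the ring
\[
 \tilde A=A[Y_*^{-1}],\qquad Y_*=\prod_{k\text{ last}}Y_k .
\]
Consider a whole row $k_1<\cdots<k_n$, and put $k_0=0$. Attach the vectors $(Y_{k_r},Y'_{k_r})$ and $(0,1)$ to the vertices $0,1,\ldots,n$ and $\infty$ of a polygon. Their $2\times2$ minors are
\[
 [r,s]=Y_{k_r}Y_{k_s}(z_{k_{r+1}}+\cdots+z_{k_s})\quad(0\leq r<s\leq n),\qquad [r,\infty]=Y_{k_r}.
\]
Let $K$ be the Laurent polynomial ring in all the $Y_j$ other than $Y_{k_1},\ldots,Y_{k_{n-1}}$. The sides of the polygon give $[r-1,r]=M_{k_r}$, $[0,\infty]=1$ and $[n,\infty]=Y_{k_n}$, which are monomials in $K$. Let $R\subseteq\Lambda$ be the $K$-algebra generated by the minors.

\begin{lemma}\label{l.rows}
The ring $\tilde A$ is the intersection of the rings $R$ of all the rows.
\end{lemma}

\begin{proof}
We first show $u_k\in R$ by induction on $k$. By Lemma~\ref{l.coord}(1), $Y_{k^-}u_k\in R$. If $k$ is outside the row, $Y_{k^-}$ is a unit. If $k$ is in the row, then also $Y'_{k^-}u_k\in R$, and $Y_{k^-}$ and $Y'_{k^-}$ generate the unit ideal by Lemma~\ref{l.coord}(2). Hence $R$ is the localization of $A$ at the variables of $K$.

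Since $A$ is factorial, it remains to see that the $Y_j$ are irreducible in $A$. Any factor of $Y_j$ is a unit of $\Lambda$, so it suffices to show that a monomial $Y^L\in A$ has no negative exponents. Given $k$, choose values of $u_1,\ldots,u_d$ in turn so that $Y_k=0$ and all other $Y_i$ are nonzero. This is possible: for $i\neq k^+$ we can prescribe $Y_i$ by Lemma~\ref{l.coord}(1), and $Y_{k^+}\neq0$ is forced by Lemma~\ref{l.coord}(2). A monomial regular at this point has $\mu_k\geq0$.
\end{proof}

\begin{lemma}\label{l.mirror}
For each $k\geq2$, some $f\in\tilde A$ has $\nu_1(f)=\nu_2(f)=H_{k^-}-H_k$.
\end{lemma}

\begin{proof}
Regard the exponent \eqref{e.mu} as attached to the gap between $k$ and $k^+$. The formula is unchanged if we read the word backward. For a given row, let $\mu(a)\in\Z^{n-1}$ be the vector of exponents of $z^a$ at its gaps. Then $R$ is generated over $\Bbbk$ by the $z^a$ with $\mu(a)\geq0$, and the elements $z^a(z_{k_{r+1}}+\cdots+z_{k_s})$ with $\mu(a)=\mathbf e_r+\mathbf e_s$. Here the $\mathbf e_i$ are the unit vectors, and $\mathbf e_0=\mathbf e_n=0$. This description is symmetric too. By Lemma~\ref{l.rows}, the reversed word, with coordinates $z_d,\ldots,z_1$, therefore has the same ring $\tilde A\subseteq\Lambda$.

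By Lemma~\ref{l.coord}, $u_k$ is the sum of the monomial $Y_k/Y_{k^-}$ and a Laurent polynomial in $z_1,\ldots,z_{k-1}$. That monomial is $z_k^{-1}$ times a monomial in $z_1,\ldots,z_{k-1}$. Its exponent is $1$ at the gap after $k$ and $-1$ at the gap before $k$, when these exist, and $0$ at all other gaps.

The corresponding coordinate for the reversed word is thus an element $z^a+f_0$ of $\tilde A$, where $z_kz^a$ and $f_0$ involve only $z_{k+1},\ldots,z_d$, and $z^a$ is $Y_{k^-}/Y_k$ times a monomial in the last variables. As $k\geq2$, the term $z^a$ leads for both orders. The last variables are units of $\tilde A$, so we can divide by that monomial.
\end{proof}

Now take the row $1=k_1<\cdots<k_n$. With the $b_r$ of \eqref{e.b} for $j=1$, define
\[
 \Psi(L)=L+\sum_{r=1}^{n-1}b_r(X_{k_{r+1}}-X_1).
\]

\begin{proposition}\label{p.transition}
The map $\Psi\colon\Pic X\to\Pic X$ has the following properties.
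\begin{enumerate}
\item It is injective.
\item Every nonzero $f\in\tilde A$ satisfies $\nu_2(f)\geq_2\Psi(\nu_1(f))$.
\item For every $L$ there is $f\in\tilde A$ with $\nu_1(f)=L$ and $\nu_2(f)=\Psi(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we ignore the signs at $k_n$.

(1) We may assume $n\geq2$, and we recover the $b_r$ from $\Psi(L)$. Put $b=b_1+\cdots+b_{n-1}$. The signs of $\Psi(L)$ at $k_2,\ldots,k_{n-1}$ are those of $F_1(L)$. Suppose this shorter string has $m$ unmatched minuses. Since $X_1=H_1$, Lemma~\ref{l.signs} shows that the coefficient of $H_1$ in $\Psi(L)$ is $m+m'-b$, where $m'$ is the number of unmatched pluses of $L$ at $k_1$. At least one of $m'$ and $b$ is zero, so $b$ is determined. The new pluses in the shorter string are its first $b$ unmatched pluses, or all of them if there are fewer than $b$. This determines every $b_r$.

(2) Call an element of $R$ \emph{standard} if it is a monomial of $K$ times a product of pairwise noncrossing diagonals of the polygon, with repetitions allowed. By the classical straightening law, which removes crossings using the Pl\"ucker relations, the standard elements span $R$.

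The $\nu_1$-leading term of a diagonal $[r,s]$ is $M_{k_s}Y_{k_r}/Y_{k_{s-1}}$ if $s\leq n$, and $Y_{k_r}$ if $s=\infty$. So the diagonal contributes a plus at $k_r$, absent if $r=0$, and a minus at $k_{s-1}$, absent if $s=\infty$. Two diagonals are noncrossing exactly when their intervals from $r$ to $s-1$ are nested or disjoint. For a collection of diagonals this means that no signs cancel, and that the diagonals record the matching of the resulting string. Hence $\nu_1$ is a bijection from the standard elements to $\Pic X$, and the element with value $L$ contains $[0,r+1]$ exactly $b_r$ times.

A diagonal has the same leading term for both orders unless it is $[0,r+1]$. In that case, passing to $\nu_2$ multiplies the leading term by $z_1/z_{k_{r+1}}=Y^{X_{k_{r+1}}-X_1}$. Thus $\nu_2=\Psi\circ\nu_1$ on standard elements, and by (1) their values under $\nu_2$ are distinct as well. Expand $f\in\tilde A\subseteq R$ in standard elements. One of the terms has value $\nu_1(f)$, and $\nu_2(f)$ is at least the $\nu_2$-value of that term.

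(3) The classes of the form $\nu_1(f)=\nu_2(f)$, with $f\in\tilde A$, form a monoid. It contains every $H_k$, it contains $-H_k$ for $k$ last, and by Lemma~\ref{l.mirror} it contains $H_{k^-}-H_k$ for $k\geq2$. Adding these, we obtain $-H_j$ for all $j$ outside the row, and $H_{k_r}-H_{k_s}$ for $1\leq r<s$. So the monoid contains every class with no unmatched minus. For any $L$, the class $L-\sum_{r<n}b_r\nu_1([0,r+1])$ is of this kind. Multiply a corresponding element by $\prod_{r<n}[0,r+1]^{b_r}\in A$.
\end{proof}

\section{The effective cone}\label{s.cone}

Until the proof of Theorem~\ref{t.main}, assume that $\Bbbk$ has characteristic $p>0$. For a power $q$ of $p$, define $\kappa_q\colon\Lambda\to\Lambda$ by
\[
 \kappa_q\Big(\sum_L a_LY^L\Big)=\sum_L a_{qL}^{1/q}\,Y^L .
\]

\begin{lemma}\label{l.split}
We have $\kappa_q(Y_*^{1-q}A)\subseteq A$.
\end{lemma}

\begin{proof}
Let $\omega=\bigwedge_k dY_k/Y_k$ and $du=\bigwedge_k du_k$. Lemma~\ref{l.coord}(1) gives $\omega=du/Y_*$. The trace map $\Tr$ of the $q$th power Frobenius on top forms is independent of coordinates and preserves regular forms \cite[\S1.3]{bk}. On the torus it sends $f\omega$ to $\kappa_q(f)\omega$. So for $f\in A$,
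\[
 \kappa_q(Y_*^{1-q}f)\,\omega=\Tr(Y_*^{-q}f\,du)=Y_*^{-1}\Tr(f\,du)\in A\,\omega .\qedhere
\]
\end{proof}

Call a nonzero $\theta\in A$ \emph{minimal} if its Newton polytope is minimal, under inclusion, among those of the elements of $A$ with the same value of $\nu_1$. Every value of $\nu_1$ on $A$ is taken by a minimal element.

\begin{lemma}\label{l.minimal}
Let $\theta$ be minimal. If $f\in\tilde A$ satisfies $\nu_i(f)=\nu_i(\theta)$ for $i=1$ or for $i=2$, then $\Newt(\theta)\subseteq\Newt(f)$.
\end{lemma}

\begin{proof}
Put $V=\nu_i(\theta)$ and $f'=\kappa_q(\theta^{q-1}f)$. Since $\nu_i(\theta^{q-1}f)=qV$, the exponent $V$ occurs in $f'$. Also
\begin{equation}\label{e.newt}
 q\Newt(f')\subseteq(q-1)\Newt(\theta)+\Newt(f).
\end{equation}
Take $q$ large. Then $f'\in A$ by Lemma~\ref{l.split}. The exponents of $f'$ are lattice points at distance $O(1/q)$ from $\Newt(\theta)$, so they lie in $\Newt(\theta)$.

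The exponent $\nu_1(\theta)$ must occur in $f'$. Otherwise, subtracting a multiple of $f'$ from $\theta$ would remove the vertex $V$ without changing $\nu_1$, contradicting minimality. So $\nu_1(f')=\nu_1(\theta)$, and minimality gives $\Newt(f')=\Newt(\theta)$. Comparing support functions in \eqref{e.newt} proves the lemma.
\end{proof}

Call $L\in\Pic X$ \emph{admissible} if no $E_k$ with $k$ last is added during the computation of $\Theta(L)$.

\begin{proposition}\label{p.poles}
The values of $\nu_1$ on $A\setminus\{0\}$ are exactly the admissible classes. If $\theta$ is minimal, then $\delta(\theta)=\Theta(\nu_1(\theta))$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Lemma~\ref{l.minimal} and Proposition~\ref{p.transition}(3) give $\nu_2(\theta)\leq_2\Psi(\nu_1(\theta))$ for minimal $\theta$. By part (2) of that proposition,
\begin{equation}\label{e.psi}
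 \nu_2(\theta)=\Psi(\nu_1(\theta)).
\end{equation}
Every $f\in A$ is a linear combination of minimal elements with distinct values of $\nu_1$. Indeed, we can cancel leading terms repeatedly, and by Lemma~\ref{l.minimal} all exponents stay in $\Newt(f)$. Since $\Psi$ is injective, it follows that $L$ is a value of $\nu_1$ on $A$ if and only if $\Psi(L)$ is a value of $\nu_2$ on $A$.

Let $\rho\colon\Pic X\to\Pic\hat X$ be the restriction map. It kills $H_1=X_1$, and sends $H_k$ to $\hat H_k$ and $X_k$ to $\hat X_k$ for $k\geq2$. Thus $\rho\Theta=\hat\Theta\rho F_1$. Let $|L|$ be the sum of the $\mu_k$ over the row of $1$, and let $\iota$ be the section of $\rho$ with image $\{|L|=0\}$. By Lemma~\ref{l.coord}(3), $\nu_2(\hat Y_k)=\iota(\hat H_k)$ and $\nu_2(u_1)=H_1$. So distinct monomials in $u_1$ and the $\hat Y_k$ have distinct values under $\nu_2$. Write $\hat\nu$ for the analogue of $\nu_1$ on $\hat A$. For $f=\sum u_1^cf_c$ with $f_c\in\hat A$, we obtain
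\begin{equation}\label{e.product}
 \nu_2(f)=\max_c\,\big(\iota\hat\nu(f_c)+cH_1\big),\qquad \rho\delta(f)=\max_c\hat\delta(f_c).
\end{equation}
Both maxima run over the nonzero $f_c$. The first is taken for $\leq_2$. The second is coordinatewise, and comes from $X\setminus X_1\cong\A^1\times\hat X$.

By \eqref{e.product} and induction, $\Psi(L)$ is a value of $\nu_2$ on $A$ if and only if $|\Psi(L)|\geq0$ and $\rho\Psi(L)$ is admissible. Since $|\Psi(L)|=|L|+b_1+\cdots+b_{n-1}$, the first condition says that $b_n=0$. When it holds, $\rho\Psi(L)=\rho F_1(L)$. So the two conditions together say that $L$ is admissible.

Now let $\theta$ be minimal and $L=\nu_1(\theta)$. The classes $\delta(\theta)$ and $L$ have the same coefficient of $X_1$, by the definition of $\leq_1$. So does $\Theta(L)$, because $L$ is admissible. By Lemma~\ref{l.minimal} and \eqref{e.psi}, $\rho\delta(\theta)$ is the coordinatewise least value of $\rho\delta(f)$ over $f\in A$ with $\nu_2(f)=\Psi(L)$. By \eqref{e.product}, this is the least value of $\hat\delta$ on the elements of $\hat A$ with $\hat\nu=\rho F_1(L)$. By induction and Lemma~\ref{l.minimal}, it equals $\hat\Theta\rho F_1(L)=\rho\Theta(L)$.
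\end{proof}

To pass to finitely many generators, we use an elementary observation.

\begin{lemma}\label{l.fan}
Suppose a map on $\R^d$ is computed from the coordinates by rational linear operations and $m$ maxima of two numbers. Sort points by the signs, in $\{+,0,-\}$, of the $d$ coordinates and of the $m$ differences compared. The resulting sets are the relative interiors of the cones of a complete rational fan. It has at most $3^{m+d}$ cones, all pointed, and the map is linear on each.
\end{lemma}

\begin{proof}
Once the signs are fixed, every intermediate quantity is a linear form. So each set is defined by linear equations and strict inequalities. The relative interiors of the faces of its closure are obtained by turning some of the inequalities into equations, and are again such sets. Each closure lies in an orthant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
In characteristic $p$, Proposition~\ref{p.poles}, Lemma~\ref{l.minimal} and \eqref{e.eff} give the first assertion with $L$ restricted to admissible classes. For arbitrary $L$, let $\epsilon_k$ be the total multiplicity with which $E_k$ is added, so that
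\begin{equation}\label{e.eps}
 \Theta(L)=L+\textstyle\sum_k\epsilon_kE_k .
\end{equation}
The coefficients at last positions do not affect the numbers $b_r$ with $r<n$. Adding the required copies of $H_k$ in advance therefore gives an admissible class $L+\sum_{k\text{ last}}\epsilon_kH_k$ with the same image under $\Theta$.

The variety $X$ and its line bundles come from a smooth projective scheme over $\Z$, whose geometric fibers are the Bott-Samelson varieties of the same word \cite{mathieu}. For a given line bundle, $h^0$ in characteristic zero equals $h^0$ in all large characteristics. Since $\Theta$ does not depend on $p$, the first assertion holds in characteristic zero. The second follows from Lemma~\ref{l.fan}.
\end{proof}

\begin{example}
Suppose that between any two occurrences of a root, all its neighbors in the Dynkin diagram occur. Powers of a Coxeter word have this property. By \eqref{e.X}, $F_j$ then never changes the coefficient of $H_i$ for $i<j$, and it leaves the coefficient of $H_j$ nonnegative. So $\Theta(L)$ is always nef, and $\Eff(X)$ is generated by the $X_k$ and the $H_k$.
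\end{example}

\begin{remark}\label{r.gap}
The proof of \cite[Proposition~3.4]{anderson} moves a divisor $D$ on a $\PP^1$-bundle by a $\G_m$-action which exists only over an open subset of the base. It then closes up the family and identifies the fiber over $1$ with $D$. That fiber can have extra vertical components. In Example~\ref{ex.counter}, the family is the pencil given by the cross-ratio of the lines $\overline{p_0p_2},\ell_1,\ell_2,\ell_3$, and the fiber over $1$ is $D+\Sigma_4$.
\end{remark}

\section{Rank two and right-angled groups}\label{s.rank2}

Divide the word into \emph{blocks} $J_1,J_2,\ldots$, the maximal intervals on which the letter is constant. Let $e_s=\max J_s$, with $e_0=e_{-1}=0$. For $i<k$ in $J_s$, and for $k\in J_s$, define the prime divisors
\[
 X_{ik}=\{x_k=x_i\},\qquad S_k=\{x_k=x_{e_{s-1}}\}.
\]
Each is the pullback of a standard divisor under a map forgetting some flags of the block.

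\begin{theorem}\label{t.rank2}
Let $G$ be simple of rank two, with Coxeter number $h$. The following classes span the extremal rays of $\Eff(X)$, without repetition:
\begin{itemize}
\item[(a)] $S_k$, for all $k$;
\item[(b)] $X_{ik}$, for $i<k$ in a block $J_s$ with $s>h/2+1$;
\item[(c)] $H_k$, for $k$ in a block $J_s$ with $s>h$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\vartheta=\pi/h$. By \eqref{e.X}, for positions in $J_s$ we have
\[
 S_k=H_{e_{s-2}}+H_k-c_sH_{e_{s-1}},\qquad X_{ik}=H_i+H_k-c_sH_{e_{s-1}},
\]
where $c_s>0$ depends only on the parity of $s$, and $c_sc_{s+1}=4\cos^2\vartheta$.

We first show that every $\Theta(L)$ is a sum of classes $S_k$, $X_{ik}$ and $H_k$, with no restriction on the blocks. Call $k$ \emph{inner} if $k^+=k+1$, and let $\lambda_k\geq0$ be the coefficient of $H_k$ just after $F_k$ is applied. For $j\in J_s$, the map $F_j$ changes a coefficient before position $j$ only when it converts a minus at an inner position $k$ of the same block. Each such conversion subtracts $c_sH_{e_{s-1}}$. If there are $n_s$ of them in $J_s$, then
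\[
 \Theta(L)=\sum_k\lambda_kH_k-\sum_s n_sc_sH_{e_{s-1}} .
\]
Consider one such conversion. Steps in the other row do not alter inner positions. So if $j^->0$, Lemma~\ref{l.signs} shows that this minus was matched after step $j^-$, and its partner must have been a plus at $j^-$. Assign that plus to the conversion. Assign to it also the new plus at $k+1$, which stays unmatched through step $k+1$. These pluses are counted in $\lambda_{j^-}$ and $\lambda_{k+1}$. No plus is assigned twice, because a plus at $i$ is assigned in the first way only if it is matched after step $i$, and in the second way only if it is not. Each conversion thus accounts for a summand $H_{j^-}+H_{k+1}-c_sH_{e_{s-1}}$, which is $S_{k+1}$ or $X_{j^-,k+1}$. The remainder is a sum of classes $H_k$.

The standard divisors are among the $S_k$ and $X_{ik}$. So by Theorem~\ref{t.main}, the $S_k$, $X_{ik}$ and $H_k$ generate $\Eff(X)$. After multiplying all classes belonging to one row by a positive constant, we may assume $c_s=2\cos\vartheta$. The $S_k$ form a basis, and induction on $s$ gives, for positions in $J_s$,
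\begin{align*}
 H_k&=S_k+\sum_{r=1}^{s-1}\frac{\sin((s-r+1)\vartheta)}{\sin\vartheta}\,S_{e_r},\\
 X_{ik}&=S_i+S_k+\sum_{r=1}^{s-1}2\cos((s-r)\vartheta)\,S_{e_r}.
\end{align*}
The coefficients in the first line are nonnegative for $s\leq h$, and those in the second for $s\leq h/2+1$. Hence the classes in the theorem generate the cone.

Let $D$ be one of them, belonging to $J_s$. We construct a linear form $\eta$ which is negative on $D$ and nonnegative on all the others. Choose an integer $r$, and some values of $\eta$, as follows:
\[
\begin{array}{lll}
 D=S_k: & r=s-1, & \eta(S_k)=-1;\\
 D=X_{ik}: & r=s-\lfloor h/2\rfloor-1,\quad & \eta(S_i)=\eta(S_k)=0;\\
 D=H_k: & r=s-h, & \eta(S_k)=0.
\end{array}
\]
For $1\leq t<s$, let $\eta(S_{e_t})$ be $1$ if $t=r$, and $0$ otherwise. Give the remaining $S_l$ large positive values, increasing rapidly with $l$. Then $\eta$ is positive on every listed class having a remaining position as an index. It is nonnegative on $H_{e_t}$ for $t<s$, since $s-r\leq h$. In case (a) with $s>h$, we have $\eta(H_k)=2\cos\vartheta-1\geq0$. In case (b), $\eta(H_i)=\eta(H_k)\geq0$, since $\lfloor h/2\rfloor+2\leq h$. Finally, in the three cases $\eta(D)$ equals $-1$, $\;2\cos((\lfloor h/2\rfloor+1)\vartheta)<0$, and $-1$.
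\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.growth}(1) and (2)]
In rank one, $X\cong(\PP^1)^d$. In rank two, at most $n=d-\lfloor h/2\rfloor-1$ positions lie in blocks with $s>h/2+1$. Assign the pair $\{i,k\}$ to a class $X_{ik}$ of type (b), and the pair $\{e_h,k\}$ to a class $H_k$ of type (c). These are distinct pairs of such positions, so there are at most $d+\binom n2$ rays. Equality holds for $\lfloor h/2\rfloor+1$ blocks of length one followed by a block of length $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.right}]
If the Weyl group is not right-angled, two simple roots span a system of type $A_2$, $B_2$ or $G_2$. By Theorem~\ref{t.growth}(2), some word in these roots has more than $2d$ extremal rays.

Suppose it is right-angled. Exchanging adjacent orthogonal letters does not change $X$ or its divisors $X_k$ and $\Sigma_k$, apart from their numbering. A non-reduced word in a right-angled group has two equal letters separated only by letters commuting with them. So after merging blocks, we may assume that the letters $\beta_1,\beta_2,\ldots$ of the blocks form a reduced word, for an element $w$. Then $S_k=X_k$ if $k$ begins a block, and $S_k=\Sigma_k$ otherwise.

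Let $\gamma_r=s_{\beta_1}\cdots s_{\beta_{r-1}}(\beta_r)$. We claim that $\langle\gamma_s,\gamma_r^\vee\rangle\geq0$ for $r<s$. If not, then $\langle\gamma_r,\gamma_s^\vee\rangle$ is negative too; let $c$ be the product of the two pairings. If $c\geq4$, the two reflections produce infinitely many roots in $\Z_{\geq0}\gamma_r+\Z_{\geq0}\gamma_s$. All of them are made negative by $w^{-1}$, which is impossible. If $c\leq3$, the product of the two reflections has order $3$, $4$ or $6$. This is also impossible, since a finite subgroup of a Coxeter group is conjugate into a finite parabolic subgroup, and here these have exponent at most two.

Let $d\in J_s$. The divisor $S_d$ is a section of $\pi\colon X\to X(\alpha_1,\ldots,\alpha_{d-1})$. By \cite[\S4.2]{demazure}, its conormal class is the pullback of $\sum_{r<s}\langle\gamma_s,\gamma_r^\vee\rangle X_r$ under the surjection to $X(\beta_1,\ldots,\beta_{s-1})$, so it is effective. Any other prime divisor $D$ has class $aS_d+\pi^*D'$ with $a\geq0$, and $D'=D|_{S_d}-aS_d|_{S_d}$ is effective. By induction, $S_1,\ldots,S_d$ generate $\Eff(X)$.
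\end{proof}

\section{Counting rays in higher rank}\label{s.count}

This section proves Theorem~\ref{t.growth}(3). By \eqref{e.eff} and the second formula of \eqref{e.product}, which holds in any characteristic, $\rho$ maps $\Eff(X)$ onto $\Eff(\hat X)$. So adding letters at the beginning of a word cannot decrease the number of extremal rays.

\subsection{The lower bound}
Call a prime divisor $D\subseteq X$ \emph{rigid} if $h^0(mD)=1$ for all $m>0$. By Theorem~\ref{t.main}, some multiple $mD$ is linearly equivalent to a sum of effective divisors with extremal classes. If $D$ is rigid, that sum equals $mD$. Hence rigid prime divisors span extremal rays, and distinct ones span distinct rays.

A connected Dynkin diagram of rank at least three contains $A_3$, $B_3$ or $C_3$, so we may assume that $G$ has one of these types. Then $G/B$ consists of flags (point, line, plane) in the projective space of the standard representation $V$. In types $B_3$ and $C_3$, all subspaces are understood to be totally singular or isotropic. Let $\alpha,\beta,\gamma$ be the simple roots which move the point, the line and the plane.

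Let $Z_n$ be the smooth projective variety of configurations
\[
 (x,\ \ell_0,\ \Pi_1,p_1,\ell_1,\ \ldots,\ \Pi_n,p_n,\ell_n,\ y),
\]
where $x\in\ell_0$, $y\in\ell_n$, and the plane $\Pi_j$ contains the point $p_j$ and the lines $\ell_{j-1}$ and $\ell_j$. Represent points by vectors, and let $\lambda_j$ be an equation of $\ell_j$ in $\Pi_j$. Projection from $p_j$ onto $\ell_j$ is given by $\psi_j(v)=\lambda_j(p_j)v-\lambda_j(v)p_j$. Let $\Omega_n\subseteq Z_n$ be the $G$-invariant open set where
\[
 \psi_n\cdots\psi_1(x)\wedge y\neq0 .
\]

\begin{proposition}\label{p.rigid}
Every regular function $f$ on $\Omega_n$ is constant.
\end{proposition}

\begin{proof}
Let $\ell\subset\Pi$ be the $B$-invariant line and plane. Choose a cocharacter $\tau$ with $\langle\alpha,\tau\rangle=\langle\beta,\tau\rangle=0$ and $\langle\gamma,\tau\rangle<0$. Its lowest weight space in $V$ is $\Pi$. As $t\to0$, $\tau(t)$ carries a general configuration to its linear projection into $\Pi$. The projection is injective on each line and plane of the configuration, so the limit lies in $\Omega_n$. Hence all weights of $\tau$ on $\OO(\Omega_n)$ are nonnegative. They sum to zero on each finite-dimensional $G$-submodule, so they vanish. The conjugates of $\tau$ generate $G$, so $f$ is $G$-invariant. This settles the case $n=0$, where $G$ is transitive.

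Let $n>0$. The locus $\ell_{n-1}=\ell$ is a product $Z_-\times Z_+$ of irreducible varieties, where $Z_+$ parametrizes $(\Pi_n,p_n,\ell_n,y)$. Let $\Omega'$ be its intersection with $\Omega_n$. Since $\tau$ fixes $\ell$ pointwise, it acts on each factor separately, preserving $\Omega'$. For each of these two actions, general points have limits in $\Omega'$ as before, so the weights on $\OO(\Omega')$ are nonnegative. But $f$ is invariant under the diagonal action. So it is invariant under $\tau$ acting on $Z_+$ alone.

Let $Q$ be the stabilizer of $\ell$, and let $Q'$ be the subgroup generated by the $Q$-conjugates of $\tau$. It fixes $\ell$ pointwise. As $f$ is invariant under the diagonal action of $Q$, it is invariant under $Q'$ acting on $Z_+$ alone. Taking commutators shows that $Q'$ contains each root subgroup of $Q$ on which $\tau$ acts nontrivially. So it contains the $SL_2$ for $\gamma$, and, after conjugating by $s_\gamma$, it contains $U_\beta$ and $U_{\alpha+\beta}$. The first of these groups is transitive on the planes through $\ell$, and the other two give all translations of $\Pi\setminus\ell$. Thus $Q'$ is transitive on the pairs $(\Pi_n,p_n)$ with $p_n\notin\ell$.

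Let $\Omega''\subseteq\Omega_n$ be the locus where $\ell_n=\ell_{n-1}$ and $p_n\notin\ell_n$. It is a locally trivial bundle over $\Omega_{n-1}$, and we have just seen that $f$ is constant on its fibers. By induction, $f$ is constant on $\Omega''$.

Finally, take a general configuration. Using $G$ and $Q'$, and without changing the value of $f$, we can arrange that $\ell_{n-1}=\ell$, that $\Pi_n=\Pi$, and that $p_n$ is the $T$-fixed point of $\Pi\setminus\ell$. The torus $\gamma^\vee(\G_m)\subseteq Q'$ acts nontrivially on $\Pi$, fixing $p_n$ and every point of $\ell$. In one of its two limits, $\ell_n$ tends to $\ell$ and $y$ tends to its projection from $p_n$. This limit lies in $\Omega''$, so $f$ is constant.
\end{proof}

Now form a word from a reduced word for the longest element $w_\circ$, followed by $n$ copies of
\[
 (\gamma,\alpha,\beta,\alpha,\beta,\alpha,\beta,\alpha,\beta),
\]
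followed by $\alpha$. Its length is at most $9n+10$. Let $x\in\ell_0$ be the point and line reached after the initial part, and let $y$ be the final point. The $j$th copy chooses a plane $\Pi_j\supset\ell_{j-1}$, and then four points $p_{j1},\ldots,p_{j4}$ and four lines in it, the last line being $\ell_j$. Birationally, this amounts to free choices of $\Pi_j$, of $\ell_j$, of $p_{j1}\in\ell_{j-1}$, of $p_{j4}\in\ell_j$, and of $p_{j2},p_{j3}\in\Pi_j$.

For each $\mathbf i\in\{2,3\}^n$, taking $p_j=p_{ji_j}$ defines a morphism $\pi_{\mathbf i}\colon X\to Z_n$. Birationally it is the projection from a product with projective spaces, so $\pi_{\mathbf i*}\OO_X=\OO_{Z_n}$. By Proposition~\ref{p.rigid}, all regular functions on $\pi_{\mathbf i}^{-1}\Omega_n$ are constant. Let $D_{\mathbf i}$ be the closure of the rational section $y=\psi_n\cdots\psi_1(x)$ of the last $\PP^1$-bundle. It is a prime divisor disjoint from $\pi_{\mathbf i}^{-1}\Omega_n$, so it is rigid.

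The section varies with the chosen point $p_{ji_j}$, and is independent of the other choice. So the $2^n$ divisors $D_{\mathbf i}$ are distinct. This proves the lower bound in Theorem~\ref{t.growth}(3).

\subsection{The upper bound}
The definition of $\Theta$ uses up to $d(d+1)/2$ comparisons. In finite type, a linear number is enough. By Theorem~\ref{t.main}, Lemma~\ref{l.fan} and the observation opening this section, the next proposition completes the proof of Theorem~\ref{t.growth}.

\begin{proposition}\label{p.circuit}
Let $G$ be finite-dimensional, and suppose $\ul\alpha$ begins with a reduced word for $w_\circ$. Then $\Theta$ can be computed by linear operations and at most $Cd$ comparisons, where $C$ depends only on $G$.
\end{proposition}

\begin{proof}
We must compute the numbers $\epsilon_k$ of \eqref{e.eps}. By homogeneity and continuity, it suffices to treat integral classes $L=-\sum a_kX_k$. Apply \S\ref{s.prelim} to the same word in the group with transposed Cartan matrix, in characteristic zero. For the rest of the proof, all group elements and coordinates refer to this group. Give each $Y_k/Y_{k^-}$ a value in $\R((t))$ with positive leading coefficient and order $\val(Y_k/Y_{k^-})=a_k$. On series with positive leading coefficient, the order of a sum is the minimum of the orders.

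We claim that for $k$ not last,
\begin{equation}\label{e.trop}
 \epsilon_k=a_{k^+}-\val(u_{k^+}).
\end{equation}
Since the Cartan matrix is transposed, Lemma~\ref{l.coord}(2) and \eqref{e.mu} give $\val(z_{k^+}/z_k)=\mu_k$. In the row of $1$ we therefore have $\val(\sigma_{k_{r+1}})=\val(z_1)-(b_1+\cdots+b_r)$. By Lemma~\ref{l.coord}(3), passing from $Y$ to $\hat Y$ lowers $a_{k_{r+1}}$ by $b_r$, keeps the other $a_k$ with $k\geq2$, and keeps leading coefficients positive. This is the effect of $\rho F_1$ on $L$, apart from the term $b_nH_{k_n}$, which has no influence on the $\epsilon_k$ in question. Since $\val(u_1)=a_1$, repeating this step proves \eqref{e.trop}.

If $k$ is last, append the letter $\alpha_k$ to the word and take $a_{d+1}=0$. By \eqref{e.X}, $X_{d+1}$ differs from $H_k$ only at last positions of the longer word. So $\epsilon_k$ is unchanged, and it is given by \eqref{e.trop} for the longer word.

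It remains to compute the $u_j$ efficiently. Let $l$ be the length of $w_\circ$. By \cite[Theorem~3.1]{bz1}, a general product $y_{\beta_1}(\xi_1)\cdots y_{\beta_l}(\xi_l)$ of negative root elements, along a reduced word for $w_\circ$, can be rewritten along any other such word, with parameters given by subtraction-free rational functions. Define products $m_j$ of this form for $j\geq l$, starting from $m_l=y_1\cdots y_l$. Given $m_{j-1}$, put $\alpha_j^*=-w_\circ\alpha_j$ and refactor it in two ways,
\[
 m_{j-1}=y_{\alpha_j^*}(\xi)\,m'=m''\,y_{\alpha_j}(\zeta_j),
\]
where $m'$ and $m''$ have $l-1$ factors. Set $m_j=m'y_j$. This is again a product along a reduced word, since $s_{\alpha_j^*}w_\circ s_{\alpha_j}=w_\circ$.

The flag $o_j=g_1\cdots g_j\dot w_\circ B$ is opposite to $x_j=g_1\cdots g_jB=y_1\cdots y_jB$. We claim that
\[
 o_j=y_1\cdots y_j\,m_j^{-1}B .
\]
For $j=l$ both sides are $B$, since $g_1\cdots g_l\in U\dot w_\circ T$. Assume the claim for $j-1$. The fiber of $G/B\to G/P_{\alpha_j^*}$ through $o_{j-1}$ contains exactly one flag that is not opposite to $x_{j-1}$. The flag $o_j$ has these properties, because $g_j\dot w_\circ$ lies in both $\dot w_\circ P_{\alpha_j^*}$ and $Bs_{\alpha_j}w_\circ B$. So does $y_1\cdots y_{j-1}(m')^{-1}B$, because $m'$ has only $l-1$ factors. This proves the claim.

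Now fix $z_1,\ldots,z_{j-1}$, with $j>l$. Exactly one choice of $x_j$ fails to be opposite to $o_{j-1}$, and it is given by $u_j=0$. By the claim, it is also given by $z_j=-\zeta_j$. By Lemma~\ref{l.coord}, $u_j$ is the sum of $Y_j/Y_{j^-}$, which is proportional to $z_j^{-1}$, and a term independent of $z_j$. Hence
\[
 u_j=\frac{Y_j}{Y_{j^-}}\Big(1+\frac{z_j}{\zeta_j}\Big),\qquad\text{and so}\qquad
 \epsilon_{j^-}=\max\{0,\ \val\zeta_j-\val z_j\}.
\]
This also applies to an appended letter, with $j=d+1$.

Each $\val z_j$ is linear in $L$. Given the orders of the parameters of $m_{j-1}$, those of $\zeta_j$ and of the parameters of $m_j$ cost a number of comparisons bounded in terms of $G$. The $\epsilon_k$ with $k^+\leq l$ involve only the first $l$ positions, so they also have bounded cost.
\end{proof}

\begin{remark}\label{r.horn}
Let $G=SL_{n+1}$ in characteristic zero. Take a reduced word for $w_\circ$, followed by two reduced words for the longest element of $S_n$. Then $X$ maps birationally onto the variety $Z$ of hyperplanes in $\Bbbk^{n+1}$ equipped with three complete flags, and pushforward maps $\Eff(X)$ onto $\Eff(Z)$. Line bundles on $Z$ come from triples $(\lambda,\lambda',\lambda'')$ of weights of $GL_n$. By the Borel-Weil theorem, such a bundle has sections exactly when the weights are dominant and $V_\lambda\otimes V_{\lambda'}\otimes V_{\lambda''}$ has a polynomial constituent. So the total degree is nonnegative on $\Eff(Z)$, and the face where it vanishes is spanned by the triples with an invariant tensor. This is Horn's cone, modulo its lineality space. Every extremal ray of Horn's cone is therefore the image of an extremal ray of $\Eff(X)$. Belkale \cite{belkale} describes the former by an inductive procedure.
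\end{remark}

\end{document}
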